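\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\B{{\mathbb B}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\proj{\mathfrak{Proj}}
\def\id{{\rm id}}
\def\ff{{\rm Fr}}
\def\rev{{\rm Rev}}
\def\zmax{\Z_{\rm max}}
\def\lt{\tilde\Lambda}

\begin{document}

\title[Realizations of the epicyclic category]{Projective geometry over semifields and the realizations of the epicyclic category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 12K10, 16Y60, 06F20}
\keywords{Cyclic category, epicyclic category, semifields, projective geometry, rigid chains}

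\begin{abstract}
Connes and Consani identified the cyclic and epicyclic categories with categories of projective spaces over the semifield $\zmax$. We prove a generalization and a converse over an arbitrary semifield: up to reversal of orientation, every full embedding of either category in projective geometry comes, by one explicit construction, from a single semimodule and a single scalar. We determine all the semifields over which such embeddings exist, and all those over which the theorem of Connes and Consani holds as stated. For the cyclic category, an embedding exists exactly when the semifield has a discrete valuation. Over $\zmax$ the original embedding and its reverse are the only ones of finite rank, and the condition on the rank cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine all the ways in which the cyclic category $\Lambda$ of \cite{Co} and the epicyclic category $\lt$ of Goodwillie (cf.~\cite{BFG}) can be described by projective geometry over a semifield. The starting point is Theorem~3.15 of Connes and Consani \cite{CC1}. For a semifield $K$, let $\cP_K$ be the category of the semimodules obtained from $K$ by restricting scalars along an injective endomorphism, with projective classes of semilinear maps as morphisms. Their theorem says that for $K=\F:=\zmax$ this category is isomorphic to $\lt$, and that the linear maps correspond to $\Lambda$. Later work has stayed with $\F$ and its algebraic extensions. The same authors described the points of the epicyclic topos by archimedean semimodules over these extensions \cite{CC2} (see \cite{CC3} for a survey), and Tolliver \cite{To} proved that the objects of $\cP_\F$ account for all the finite extensions of $\F$. These results leave open whether other semifields, or other semimodules, would serve equally well. To our knowledge this question has not been answered before.

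We call \emph{realization} a fully faithful functor from $\lt$ to the semilinear projective geometry of all semimodules over all semifields, or from $\Lambda$ to the linear projective geometry over one semifield. We assume neither characteristic one nor any finiteness. In \S\ref{sclass} we attach a realization $\Phi_{E,u}$ to a suitable pair formed by a semimodule $E$ and a scalar $u$. The main result, Theorem~\ref{main}, states that \emph{every} realization is of this form, up to reversal of the orientation of the circle. The scalar $u$ is recovered as a cross ratio, and it turns out to be an atom for the order defined by $x+y=2y$. This order, studied in \S\ref{satom}, replaces the natural order of characteristic one. It follows that $\Lambda$ has a realization over $K$ if and only if $K$ has a discrete valuation (Corollary~\ref{cyclic}).

In \S\ref{szmax} we find the exact range of validity of the theorem of Connes and Consani (Theorem~\ref{verbatim}). In characteristic one, $\cP_K$ is equivalent to $\lt$ if and only if $K$ has an atom $u$ with $K^\times/u^\Z$ divisible and the Frobenius maps are its only injective endomorphisms. The only finitely generated such semifield is $\zmax$, but there are continuum many countable ones, and there are also examples which are not of characteristic one. We then prove that over $\zmax$ the functor of \cite{CC1} is, up to reversal, the only realization of finite rank (Theorem~\ref{unique}).

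One would like to remove the hypothesis of finite rank from this last statement. We show in \S\ref{sexist} that this is impossible, by constructing arbitrarily large semimodules with prescribed semilinear endomorphisms. The same construction gives a necessary and sufficient condition on an arbitrary semifield for $\lt$ to have a realization over it (Theorem~\ref{exist}). In characteristic one, and for torsion-free semimodules, the condition is simply that $K$ has an atom. The construction uses two classical ideas: the diagonal argument of Dushnik and Miller \cite{DM} for rigid chains, and the use of graphs of right multiplications to prescribe endomorphisms, as in the work of Brenner \cite{Br} and Corner \cite{Cor}.

\section{The epicyclic category and the atoms of a semifield}\label{satom}

In this section we fix the notation and establish the facts about semifields that will be needed.

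\subsection{The categories $\lt$ and $\proj$}

We use the description of $\lt$ given in \cite{CC1}, Proposition~2.8. There is one object $\hat n$ for each $n\geq 1$, often written $[n-1]$. A \emph{map of degree} $k\in\N^\times$ from $\hat n$ to $\hat m$ is a non-decreasing function $f:\Z\to\Z$ such that $f(x+n)=f(x)+km$. The morphisms of $\lt$ are the classes of maps modulo $f\sim f+m$, and those of degree one form $\Lambda$. We shall use the maps
\[
\epsilon_j:\hat 1\to\hat n,\ \ x\mapsto j+nx,\qquad
\pi_i:\hat n\to\hat 1,\ \ x\mapsto\Big\lfloor\frac{x-i}{n}\Big\rfloor,\qquad
\psi_k:\hat 1\to\hat 1,\ \ x\mapsto kx,
\]
where $i,j\in\Z$. The morphisms $\hat 1\to\hat n$ are the $\epsilon_j\psi_k$, with $j$ taken modulo $n$. The maps $\hat n\to\hat 1$ of degree one are the $\pi_i$. If $f$ has degree $k$, then $f\epsilon_j=\epsilon_{f(j)}\psi_k$. The \emph{reversal} $\rev(f)(x)=-f(-x)$ is an involutive automorphism of $\lt$ and of $\Lambda$.

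Semifields are commutative, with $1\neq0$. An additive map $h$ of semimodules is \emph{admissible} if $h^{-1}(\{0\})=\{0\}$. The objects of $\proj$ are the pairs $(K,E)$, with $E$ a semimodule over a semifield $K$. A morphism $(K,E)\to(K',E')$ is a pair $(\sigma,[h])$. Here $\sigma:K\to K'$ is an injective homomorphism, $h:E\to E'$ is an admissible map with $h(\lambda x)=\sigma(\lambda)h(x)$, and $[h]$ is its class modulo $K'^\times$. This is Definition~3.1 of \cite{CC1}, with $\sigma$ required to be injective as in \cite{CC2}. (Otherwise the endomorphism of $\F$ which sends $\F^\times$ to $1$ would add constant morphisms to $\cP_\F$.) We write $\P_K$ for the full subcategory of semimodules over $K$, and $\P^1_K\subset\P_K$ for the subcategory defined by $\sigma=\id$.

\begin{defn}
A \emph{realization of $\lt$} is a fully faithful functor $\Phi:\lt\longrightarrow\proj$; it is \emph{over $K$} if it takes values in $\P_K$. A \emph{realization of $\Lambda$ over $K$} is a fully faithful functor $\Phi:\Lambda\longrightarrow\P^1_K$. A realization over $K$ is \emph{torsion-free} if $K^\times$ acts freely on the non-zero elements of each $\Phi(\hat n)$.
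\end{defn}

\subsection{The order $\preceq$}

A semifield is \emph{proper} if it is not a field. In a proper semifield a sum of non-zero elements is non-zero, since $a+b=0$ would make $b/a$ an additive inverse of $1$. In particular $n=1+\cdots+1$ is invertible for all $n\geq1$. A \emph{quotient} of $K$ is a semifield with a surjective homomorphism from $K$; it is proper if and only if $K$ is. On a semimodule over a proper semifield we set
\[
x\preceq y\iff x+y=2y .
\]
In characteristic one, that is when $1+1=1$, this is the usual order. Maps are compared pointwise.

\begin{lem}\label{order}
Let $E$ be a semimodule over a proper semifield $K$.

$(i)$ The relation $\preceq$ is a partial order on $E$. It is compatible with sums and is preserved by additive maps.

$(ii)$ If $y_1,\dots,y_n\preceq y$ and one of the $y_j$ equals $y$, then $\frac1n\sum y_j=y$.

$(iii)$ The group $K^\times$ is torsion-free.
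\end{lem}

\begin{proof}
$(i)$ Since $2$ is invertible, only transitivity needs a proof. If $x\preceq y\preceq z$, then
\[
2(x+z)=2x+y+z=x+2y+z=2y+2z=4z .
\]
$(ii)$ For $r\geq1$ one has $ry+y_j=(r+1)y$.

$(iii)$ If $a^r=1$, multiplication by $a$ fixes the invertible element $1+a+\cdots+a^{r-1}$.
\end{proof}

\subsection{Atoms and discrete valuations}

\begin{defn}
An \emph{atom} of a proper semifield is an element $u\neq1$ such that $1\preceq u$ and such that $1\preceq a\preceq u$ implies $a\in\{1,u\}$. A field has no atoms.
\end{defn}

\begin{lem}\label{atom}
Let $u$ be an atom of $K$.

$(i)$ One has $u^r\preceq u^s$ if and only if $r\leq s$. Every element lying between two powers of $u$ is a power of $u$.

$(ii)$ If $q:K\to K'$ is a quotient and $q(u)\neq1$, then $q(u)$ is an atom.
\end{lem}

\begin{proof}
For every $a\in K$ one has $a+u\preceq u(a+1)\preceq u(a+u)$. Therefore
\begin{equation}\label{dich}
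b(a):=\frac{u(a+1)}{a+u}\in\{1,u\}.
\end{equation}

$(i)$ The first claim follows from antisymmetry. For the second we may assume $1\preceq a\preceq u^s$, and we argue by induction on $s$, the case $s=0$ being clear. Let $s\geq1$. Note that $a+1=2a$. If $b(a)=u$, then $a+u=2a$, so that $1\preceq a/u\preceq u^{s-1}$. If $b(a)=1$, then $2ua=a+u\preceq 2u^s$, so that $1\preceq a\preceq u^{s-1}$.

$(ii)$ If $1\preceq q(a)\preceq q(u)$, then $q(a+1)=2q(a)$ and $q(a+u)=2q(u)$. Thus $q(a)=q(b(a))$, and \eqref{dich} applies.
\end{proof}

For a totally ordered abelian group $\Gamma$, let $\Gamma_{\rm max}$ be the semifield with multiplicative group $\Gamma$ and addition $\max$. A \emph{discrete valuation} of $K$ is a surjective homomorphism of semifields $K\to\Gamma_{\rm max}$, where $\Gamma$ has a least positive element. We do not require $\Gamma$ to be archimedean.

\begin{prop}\label{val}
A semifield has a quotient with an atom if and only if it has a discrete valuation.
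\end{prop}

\begin{proof}
The least positive element of $\Gamma$ is an atom of $\Gamma_{\rm max}$. Conversely, let $u$ be an atom of a quotient $K'$. Write $a\lesssim b$ if $a+c=Nb$ for some $c\in K'$ and some integer $N\geq1$. This preorder is compatible with sums and products. The associated equivalence relation is thus a congruence. It identifies $2$ with $1$, but not $1$ with $0$. Nor does it identify $u$ with $1$: if $u+c=N$, then
\[
N+1=1+u+c=2u+c=u+N=(N+1)u
\]
by Lemma~\ref{order}~$(ii)$, whence $u=1$. We obtain a quotient of characteristic one in which $u\neq1$. Its multiplicative group is an abelian lattice-ordered group, the join being the sum. Every such group is a subdirect product of totally ordered groups (\cite{Bi}, Chapter~XIII). Hence there is a quotient $\Gamma_{\rm max}$ in which $u\neq1$, and $u$ is an atom there by Lemma~\ref{atom}~$(ii)$.
\end{proof}

\section{$\lt$ and projective geometry over an arbitrary semifield}\label{sclass}

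In this section we construct a family of realizations and prove that there are no others. The arguments are written for $\lt$. They apply to $\Lambda$ if one lets the degree $k$ take only the value $1$, and lets $\sigma$ be the identity.

\subsection{Cyclic and epicyclic pairs}

Let $E\neq0$ be a semimodule over a proper semifield $K$, and let $\phi:E\to E$ be admissible. The relation $a\phi=b\phi$ is a congruence on $K$. We denote the corresponding quotient by $K_\phi$. One has $a\phi\preceq b\phi$ if and only if $a\preceq b$ in $K_\phi$. The semifield $K_1:=K_\id$ is the image of $K$ in the endomorphisms of $E$.

\begin{defn}\label{pair}
Let $u\in K^\times$.

$a)$ $(E,u)$ is a \emph{cyclic pair} if every admissible linear map $E\to E$ is a scalar and $u$ is an atom in $K_1$.

$b)$ A cyclic pair is \emph{epicyclic} if the endomorphisms of $(K,E)$ in $\proj$ can be listed as $(\sigma_k,[\phi_k])$, $k\in\N^\times$, where the $\sigma_k$ are pairwise distinct, $\sigma_1=\id$, $\phi_1=\id$, and
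\begin{equation}\label{frob}
\phi_k\,u=u^k\phi_k,\qquad u\,\phi_k\neq\phi_k .
\end{equation}
\end{defn}

We write $K_k=K_{\phi_k}$. This is a quotient of $K_1$, so $u$ is an atom in $K_k$ by Lemma~\ref{atom}~$(ii)$. The composite $(\sigma_k\sigma_l,[\phi_k\phi_l])$ equals some $(\sigma_r,[\phi_r])$, and \eqref{frob} gives $u^{kl}=u^r$ in $K_r$. Hence
\begin{equation}\label{mult}
\sigma_k\sigma_l=\sigma_{kl},\qquad[\phi_k\phi_l]=[\phi_{kl}].
\end{equation}

\subsection{The functor $\Phi_{E,u}$}

Assume for the moment only that $1\preceq u$ in $K_1$. For $n\geq1$ we define the semimodule
\[
E^{(n)}:=\{(x_i)_{i\in\Z}\in E^\Z\mid x_{i+1}\preceq x_i,\ \ x_{i+n}=u^{-1}x_i\quad\forall i\}.
\]
For $E=K$ of characteristic one, this is a module defined by monomial inequalities, of the kind studied in \cite{Ma}. Let $p_i:E^{(n)}\to E$ be the $i$-th coordinate. We define linear maps $\iota_j:E\to E^{(n)}$ by the first of the following relations, from which the second follows:
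\begin{equation}\label{rel}
p_i\,\iota_j=u^{\pi_i(j)},\qquad \iota_{j+n}=u\,\iota_j,\qquad p_{i+n}=u^{-1}p_i\qquad(i,j\in\Z).
\end{equation}

\begin{lem}\label{basis}
$(i)$ The maps $\iota_j$ and $p_i$ are admissible, and $\iota_j\preceq\iota_{j+1}$.

$(ii)$ One has $\iota_0p_0\preceq\id\preceq\iota_{n-1}p_0$ and $\frac1n\sum_{j=0}^{n-1}\iota_jp_j=\id$.
\end{lem}

\begin{proof}
$(i)$ If $x_i=0$, then $0=x_{i+n}\preceq x_l\preceq x_i=0$ for $i\leq l\leq i+n$, so $x=0$. The claims on $\iota_j$ follow from \eqref{rel}.

$(ii)$ The $i$-th coordinate of $\iota_jp_j(x)$ is $u^{\pi_i(j)}x_j=x_{j'}$, where $j'\equiv j$ modulo $n$ and $i\leq j'<i+n$. This gives the first inequality and, by Lemma~\ref{order}~$(ii)$, the equality. The $i$-th coordinate of $\iota_{n-1}p_0(x)$ is $x_{n\lfloor i/n\rfloor}\succeq x_i$.
\end{proof}

\begin{prop}\label{construct}
Let $(E,u)$ be an epicyclic (resp.\ cyclic) pair.

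$(i)$ For each map $f:\hat n\to\hat m$ of degree $k$ there is a unique $\sigma_k$-semilinear map $F:E^{(n)}\to E^{(m)}$ such that
\begin{equation}\label{good}
F\,\iota_j=\iota_{f(j)}\,\phi_k\qquad\forall j\in\Z .
\end{equation}
This map is admissible.

$(ii)$ The assignment $\hat n\mapsto E^{(n)}$, $f\mapsto(\sigma_k,[F])$ is a realization $\Phi_{E,u}$ of $\lt$ (resp.\ of $\Lambda$) over $K$.
\end{prop}

\begin{proof}
$(i)$ Uniqueness follows from Lemma~\ref{basis}~$(ii)$. Set $F=\frac1n\sum_{j=0}^{n-1}\iota_{f(j)}\phi_kp_j$. By \eqref{frob} and \eqref{rel} one has $\iota_{f(j)}\phi_kp_j\iota_l=\iota_{f(j')}\phi_k$, where $j'\equiv j$ modulo $n$ and $l-n<j'\leq l$. Lemma~\ref{order}~$(ii)$ then gives \eqref{good}. Suppose that $F(x)=0$, and let $z=\phi_k(x_0)$. Applying $p_0F$ to the inequalities of Lemma~\ref{basis}~$(ii)$, we get $u^rz\preceq0\preceq u^sz$ for some integers $r,s$. Thus $z\preceq 0\preceq z$, so $z=0$ and $x=0$.

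$(ii)$ Replacing $f$ by $f+m$ multiplies $F$ by $u$. Hence $\Phi_{E,u}$ is well defined, and it is a functor by \eqref{mult} and \eqref{good}.

Suppose that $f$ and $f'$ have the same image. They have the same degree $k$, because the $\sigma_k$ are distinct. Since $p_iF\iota_j=u^{\pi_if(j)}\phi_k$ and $u$ has infinite order in $K_k$, the integer $r=\pi_if(j)-\pi_if'(j)$ does not depend on $i,j$. Then $f=f'+rm$. Thus the functor is faithful.

Let $(\sigma,[h]):E^{(n)}\to E^{(m)}$ be any morphism. The maps $p_ih\iota_j:E\to E$ are admissible and $\sigma$-semilinear. Hence $\sigma=\sigma_k$ for a unique $k$, and $p_ih\iota_j=a_{ij}\phi_k$ with $a_{ij}\in K_k^\times$. One has
\[
a_{i+1,j}\preceq a_{ij}\preceq a_{i,j+1},\qquad a_{i+m,j}=u^{-1}a_{ij},\qquad a_{i,j+n}=u^ka_{ij}.
\]
Rescale $h$ so that $a_{00}=1$. Each $a_{ij}$ then lies between two powers of $u$, so $a_{ij}=u^{\nu(i,j)}$ by Lemma~\ref{atom}~$(i)$. Put $f(j)=\max\{i\mid\nu(i,j)\geq0\}$. The above relations show that $f$ is a map of degree $k$, and that $\nu(i,j)\geq r$ if and only if $i+rm\leq f(j)$. Thus $\nu(i,j)=\pi_if(j)$, which means that $h$ satisfies \eqref{good}. So the functor is full.
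\end{proof}

\subsection{The cross ratio of a realization}\label{scross}

We now fix an arbitrary realization $\Phi$. Let $E_n$ be the semimodule of $\Phi(\hat n)$, and let $(K,E)=\Phi(\hat1)$. If $\Phi(f)=(\sigma_f,[F])$, we call $F$ a \emph{lift} of $f$. We choose lifts $\phi_k$ of the $\psi_k$, with $\phi_1=\id$, and we set $\sigma_k=\sigma_{\psi_k}$.

Since $\pi_0\epsilon_0$ is the identity of $\hat 1$, the injective homomorphism $\sigma_{\pi_0}$ is an isomorphism with inverse $\sigma_{\epsilon_0}$. We use it to regard each $E_n$ as a semimodule over $K$; this replaces $\Phi$ by an isomorphic functor. If $f$ has degree $k$, then $\pi_0f\epsilon_0=\psi_k$ in $\lt$, so that $\sigma_f=\sigma_k$. The morphisms $\epsilon_0,\epsilon_1:\hat1\to\hat2$ are distinct, so $E\neq0$. They become equal after composition with $\pi_0$. Since an admissible linear map over a field is injective, $K$ is proper. We can therefore set $K_k=K_{\phi_k}$ as before.

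Let $p,p'$ lift morphisms $\pi,\pi':\hat n\to\hat1$ of degree one, and let $\iota,\iota'$ lift morphisms $\epsilon,\epsilon':\hat1\to\hat n$ of degree one. A composite such as $p\iota$ lifts the identity, so it is an element of $K_1^\times$. The \emph{cross ratio}
\[
[\pi,\pi';\epsilon,\epsilon']:=\frac{(p\,\iota)\,(p'\iota')}{(p\,\iota')\,(p'\iota)}\in K_1^\times
\]
does not depend on the lifts. For $d$ of degree one it satisfies $[\pi d,\pi'd;\epsilon,\epsilon']=[\pi,\pi';d\epsilon,d\epsilon']$. We choose $u\in K^\times$ such that, in $K_1$,
\begin{equation}\label{defu}
u=[\pi_0,\pi_1;\epsilon_0,\epsilon_1]\qquad(n=2).
\end{equation}

\begin{lem}\label{lifts}
$(i)$ For each $n$ there are lifts $\iota_j:E\to E_n$ of $\epsilon_j$ and $p_i:E_n\to E$ of $\pi_i$ which satisfy \eqref{rel}. For $n=1$ one can take $\iota_0=p_0=\id$.

$(ii)$ With these choices, every map $f$ has a lift which satisfies \eqref{good}.

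$(iii)$ The relations \eqref{frob} hold and the $\sigma_k$ are pairwise distinct. In particular, every admissible linear map $E_n\to E_m$ lifts a map of degree one.
\end{lem}

\begin{proof}
$(i)$ For $0\leq i,j<n$, normalize the lifts so that $p_0\iota_j=1$ and $p_i\iota_{n-1}=1$. Then $(p_i\iota_j)^{-1}=[\pi_0,\pi_i;\epsilon_j,\epsilon_{n-1}]$. Let $d:\hat2\to\hat n$ be the map of degree one with $d(0)=j$ and $d(1)=n-1$. One has $\pi_id=\pi_0$ if $i\leq j$, and $\pi_id=\pi_1$ if $i>j$. The cross ratio is thus $1$ in the first case and $u$ in the second, that is, $p_i\iota_j=u^{\pi_i(j)}$. The last two relations of \eqref{rel} define the lifts for the other indices, and the first relation remains true.

$(ii)$ Let $F$ lift a map $f:\hat n\to\hat m$ of degree $k$. Since $f\epsilon_j=\epsilon_{f(j)}\psi_k$, one has $F\iota_j=a_j\iota_{f(j)}\phi_k$ for unique elements $a_j\in K_k^\times$. We must show that they are all equal.

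Suppose that $k=1$. Then $\pi_0f=\pi_i$ as maps, for some $i$, and so $p_0F=bp_i$ for a scalar $b$. Composing with $\iota_j$ gives $a_j=b$ in $K_1$, as required.

For general $k$, set $\gamma(f)=a_1/a_0$. This does not depend on the lift. By the case of degree one, $\gamma(gf)=\gamma(f)$ whenever $g$ has degree one, and $a_{j+1}/a_j=\gamma(fd_j)$, where
\begin{equation}\label{dj}
d_j:\hat2\to\hat n,\qquad d_j(0)=j,\quad d_j(1)=j+1
\end{equation}
has degree one. It therefore suffices to prove that $\gamma(f_r)=1$ for the maps $f_r:\hat2\to\hat1$ of degree $k$ given by $f_r(0)=0$, $f_r(1)=r$, with $0\leq r\leq k$. The map $f_0=\psi_k\pi_0$ has the lift $\phi_kp_0$, so $\gamma(f_0)=1$. For $r<k$, let $g_r:\hat2\to\hat2$ be the map of degree $k$ with $g_r(0)=0$ and $g_r(1)=2r+1$. Then $\pi_0g_r=f_r$ and $\pi_{-1}g_r=f_{r+1}$, so $\gamma(f_{r+1})=\gamma(g_r)=\gamma(f_r)$.

$(iii)$ Statement $(ii)$, for $f=\psi_k$ and $j=0,1$, gives $\phi_ku=u^k\phi_k$. Suppose that $u\phi_k=\phi_k$. The map $w=(\iota_0+\iota_1)\phi_k:E\to E_2$ is semilinear, and it is admissible because $p_0w=2\phi_k$. It thus lifts a morphism $g:\hat1\to\hat2$. Let $T$ be the lift given by $(ii)$ of the map $\tau(x)=x+1$ of $\hat2$. Then $Tw=(\iota_1+u\iota_0)\phi_k=w$, so $\tau g=g$ in $\lt$. This is impossible, since $\tau$ changes the parity of $g(0)$. This proves \eqref{frob}.

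The equality $\sigma_k(u)\phi_k=u^k\phi_k$, composed on the right with $\phi_l$, shows that $\sigma_k(u)=u^k$ in $K_{kl}$. Likewise $\sigma_l(u)=u^l$ in $K_{kl}$. By \eqref{frob} and Lemma~\ref{order}~$(iii)$, $u$ has infinite order in $K_{kl}$. Hence $\sigma_k=\sigma_l$ forces $k=l$.
\end{proof}

\subsection{Classification of the realizations}

We keep the notation of \S\ref{scross} and recover the additive structure of the $E_n$.

\begin{lem}\label{recover}
$(i)$ Exactly one of the relations $1\preceq u$ and $1\preceq u^{-1}$ holds in $K_1$. Replacing $\Phi$ by $\Phi\circ\rev$ inverts the cross ratio \eqref{defu}.

$(ii)$ If $1\preceq u$ in $K_1$, then $S(x)=(p_i(x))_{i\in\Z}$ defines a linear isomorphism $S:E_n\to E^{(n)}$ which is compatible with the maps $\iota_j$.
\end{lem}

\begin{proof}
$(i)$ The linear map $\iota_0+\iota_1:E\to E_2$ is admissible. By Lemma~\ref{lifts}~$(iii)$ it equals $a\iota_j$ for some $a\in K_1^\times$ and $j\in\{0,1\}$. Applying $p_0$ gives $a=2$. Applying $p_1$ then gives $u^{-1}+1=2u^{-1}$ if $j=0$, and $u^{-1}+1=2$ if $j=1$. These equalities say $1\preceq u^{-1}$ and $1\preceq u$ respectively, and they exclude each other because $u\neq1$ in $K_1$. For $n=2$, the reversal fixes the morphisms $\epsilon_0,\epsilon_1$ and exchanges $\pi_0$ with $\pi_1$.

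$(ii)$ We have just seen that $\iota_0\preceq\iota_1$ for $n=2$. Composing with the lift of \eqref{dj}, we get $\iota_j\preceq\iota_{j+1}$ for all $n$ and $j$.

We claim that an admissible linear map $h:E_n\to E_n$ is a scalar as soon as $[h\iota_l]=[\iota_l]$ for all $l$. Indeed, $h$ lifts a map $f$ of degree one, and $f(l)\equiv l$ modulo $n$ since $\Phi$ is faithful. If $n\geq2$, the $n$ increments of $f$ over a period are thus positive, and their sum is $n$. So $f$ is the identity in $\Lambda$. For $n=1$ this is automatic.

Note that $\iota_jp_j\iota_l=\iota_{j'}$, where $j'\equiv j$ modulo $n$ and $l-n<j'\leq l$. The map $h=\id+\iota_jp_j$ is admissible, because $p_jh=2p_j$, and $h\iota_l=2\iota_l$ for all $l$. By the claim, $h$ is a scalar, equal to $2$ in $K_1$. For $n\geq2$, applying $p_{j-1}$ gives $p_{j-1}+p_j=2p_{j-1}$, that is $p_j\preceq p_{j-1}$. For $n=1$ this inequality is the hypothesis. Thus $S$ takes values in $E^{(n)}$. It is admissible, and compatible with the $\iota_j$ by \eqref{rel}.

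Define $S':E^{(n)}\to E_n$ by $S'(x)=\frac1n\sum_{j=0}^{n-1}\iota_j(x_j)$. Lemma~\ref{basis}~$(ii)$ gives $SS'=\id$. Hence $S$ is surjective and $S'S$ is admissible. By Lemma~\ref{order}~$(ii)$ one has $S'S\iota_l=\iota_l$ for all $l$. The claim shows that $S'S$ is a non-zero scalar, so $S$ is injective.
\end{proof}

\begin{thm}\label{main}
$(i)$ A functor $\Phi:\lt\longrightarrow\proj$ is fully faithful if and only if it is isomorphic to $\Phi_{E,u}$ or to $\Phi_{E,u}\circ\rev$, for an epicyclic pair $(E,u)$ over a proper semifield $K$.

$(ii)$ Let $K$ be any semifield. A functor $\Phi:\Lambda\longrightarrow\P^1_K$ is fully faithful if and only if $K$ is proper and $\Phi$ is isomorphic to $\Phi_{E,u}$ or to $\Phi_{E,u}\circ\rev$, for a cyclic pair $(E,u)$.

In both cases one can take $(K,E)=\Phi(\hat1)$. The class of $u$ in $K_1$ and the presence of $\rev$ are then determined by $\Phi$.
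\end{thm}

\begin{proof}
Proposition~\ref{construct} gives one direction. Conversely, let $\Phi$ be a realization. By Lemma~\ref{recover}, after composing with $\rev$ if necessary, we may assume that $1\preceq u$ in $K_1$ and that $E_n=E^{(n)}$. Let $1\preceq a\preceq u$ in $K_1$. Send $y\in E$ to the element of $E^{(2)}$ with $x_0=y$ and $x_1=a^{-1}y$. This map is linear and admissible, so by Lemma~\ref{lifts}~$(iii)$ it is proportional to $\iota_0$ or to $\iota_1$. Thus $a=u$ or $a=1$. As $u\neq1$ in $K_1$, it is an atom. The other conditions of Definition~\ref{pair} follow from Lemma~\ref{lifts}~$(iii)$ and the fullness of $\Phi$. Lemma~\ref{lifts}~$(ii)$ then shows that $\Phi=\Phi_{E,u}$.

For the last assertion, note that $\hat1$ has no non-trivial automorphism, so that \eqref{defu} is unchanged by an isomorphism between realizations with the same value at $\hat 1$. This cross ratio is $u$ for $\Phi_{E,u}$ and $u^{-1}$ for $\Phi_{E,u}\circ\rev$.
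\end{proof}

\begin{cor}\label{cyclic}
Let $K$ be any semifield.

$(i)$ $\Lambda$ has a realization over $K$ if and only if $K$ has a discrete valuation.

$(ii)$ $\Lambda$ has a torsion-free realization over $K$ if and only if $K$ has an atom.
\end{cor}

\begin{proof}
A realization provides a quotient $K_1$ with an atom, and $K_1=K$ in the torsion-free case. Conversely, if $u\in K^\times$ becomes an atom in a quotient $K'$, then $(K',u)$ is a cyclic pair. The associated realization is torsion-free when $K'=K$. It remains to apply Proposition~\ref{val}.
\end{proof}

Thus $\Lambda$ has no realization over a field, nor over $\B=\{0,1\}$, $\Q_+$, $\R_+$, $\Q_{\rm max}$ or $\R_{\rm max}$. It has one over the semifield $\Q_+(t)$ of subtraction-free rational functions, on which the degree is a discrete valuation.

\section{The role of $\zmax$}\label{szmax}

In this section we examine to what extent the theorem of Connes and Consani singles out its semifield and its semimodules.

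\subsection{The category $\cP_K$}

For an injective endomorphism $\sigma$ of $K$, let $\sigma^*K$ be the additive monoid $K$ with the action $\lambda\cdot x=\sigma(\lambda)x$. The category $\cP_K$ is the full subcategory of $\P_K$ with these objects.

\begin{thm}\label{verbatim}
Let $K$ be any semifield. Then $\cP_K$ is equivalent to $\lt$ if and only if $K$ has an atom $u$ such that

$a)$ $\sigma\mapsto\sigma(u)$ is a bijection from the injective endomorphisms of $K$ onto $\{u^k\mid k\in\N^\times\}$;

$b)$ $K^\times=u^\Z\,\sigma(K^\times)$ for every injective endomorphism $\sigma$.

In that case there is an isomorphism $\lt\simeq\cP_K$ under which $\Lambda$ corresponds to the linear maps.
\end{thm}

\begin{proof}
An admissible $\sigma$-semilinear map $K\to K$ is a multiple of $\sigma$. So, for an atom $u$, condition $a)$ says exactly that $(K,u)$ is an epicyclic pair, with $\phi_k=\sigma_k$. Assume this. The non-zero elements of $K^{(n)}$ correspond to the admissible linear maps $K\to K^{(n)}$. By Proposition~\ref{construct} they are the $\iota_j(a)$, with $0\leq j<n$ and $a\in K^\times$.

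A linear isomorphism $K^{(n)}\to\sigma_k^*K$ is the same thing as a $\sigma_k$-semilinear bijection $K^{(n)}\to K$. By Proposition~\ref{construct} it is a multiple of
\begin{equation}\label{iso}
\iota_j(a)\mapsto u^{f(j)}\sigma_k(a)
\end{equation}
for some $f:\hat n\to\hat1$ of degree $k$. Its existence thus implies $b)$ for $\sigma_k$. Conversely, assume $b)$, and take $n=k$ and $f(j)=j$. Then \eqref{iso} is surjective. Suppose that $u^j\sigma_k(a)=u^{j'}\sigma_k(a')$ with $0\leq j'\leq j<k$. The element $\sigma_k(a'/a)=u^{j-j'}$ lies between $\sigma_k(1)$ and $\sigma_k(u)$ and differs from the latter. Since $\sigma_k$ is injective and $u$ is an atom, $a=a'$ and $j=j'$. So $K^{(k)}\simeq\sigma_k^*K$ for all $k$, and $\Phi_{K,u}$ gives the required isomorphism of categories.

Now let $\Phi:\lt\longrightarrow\cP_K$ be an equivalence, and apply Theorem~\ref{main}. The object $K$ is isomorphic to some $E^{(n)}$. Conjugation by an isomorphism preserves the linearity of endomorphisms. Since $K$ has one class of linear endomorphisms while $E^{(n)}$ has at least $n$, we get $n=1$. We may thus take $E=K$, and $a)$ holds. Each $\sigma_k^*K$ is isomorphic to some $K^{(n)}$. The isomorphism is linear, because by \eqref{mult} the only invertible $\sigma_l$ is $\sigma_1$. Hence $b)$ holds.
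\end{proof}

For $K=\F$, with its generator $u>1$, the map \eqref{iso} identifies $\Phi_{\F,u}$ with the functor of \cite{CC1}, Theorem~3.15. Recall that in characteristic one the Frobenius maps $\ff_k(x)=x^k$ are injective endomorphisms (\cite{Go}, Propositions~4.43 and~4.44).

\begin{cor}
$(i)$ Let $K$ have characteristic one. Then $\cP_K\simeq\lt$ if and only if $K$ has an atom $u$ with $K^\times/u^\Z$ divisible, and the $\ff_k$ are its only injective endomorphisms.

$(ii)$ The only finitely generated semifield of characteristic one with $\cP_K\simeq\lt$ is $\zmax$.

$(iii)$ There are $2^{\aleph_0}$ non-isomorphic countable semifields of characteristic one with $\cP_K\simeq\lt$.

$(iv)$ There is a semifield containing $\Q_+$ with $\cP_K\simeq\lt$.
\end{cor}

\begin{proof}
$(i)$ This restates Theorem~\ref{verbatim}, since $\ff_k(u)=u^k$.

$(ii)$ By Lemma~\ref{atom}~$(i)$, $u^\Z$ is a convex sublattice of $K^\times$, so $K^\times/u^\Z$ is a lattice-ordered group. If it were non-trivial, it would have a non-trivial totally ordered quotient $\Gamma$. In $\Gamma_{\rm max}$ a sum is equal to one of its terms, so $\Gamma$ would be a finitely generated group. This contradicts divisibility. Thus $K^\times=u^\Z$.

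$(iii)$ We use some classical models of Presburger arithmetic. Let $\hat\Z$ be the profinite completion of $\Z$. In $\hat\Z\otimes\Q=\hat\Z+\Q$ one has $\hat\Z\cap\Q=\Z$. For $\alpha\in\hat\Z\setminus\Z$, order lexicographically the group
\[
\Gamma_\alpha=\{(r,s)\in\Q^2\mid r\alpha+s\in\hat\Z\}.
\]
Its least positive element is $(0,1)$, and $\Gamma_\alpha/\Z(0,1)\simeq\Q$. An injective increasing homomorphism $\Gamma_\alpha\to\Gamma_{\alpha'}$ preserves the property of having bounded multiples. It therefore has the form $(r,s)\mapsto(ar,br+ks)$, with $a,b\in\Q$ and $k\in\N^\times$. Then $r(a\alpha'+b-k\alpha)\in\hat\Z$ for all $r\in\Q$, whence $a\alpha'+b=k\alpha$. For $\alpha'=\alpha$ this forces $a=k$ and $b=0$, so $(i)$ applies to $(\Gamma_\alpha)_{\rm max}$. It also shows that an isomorphism class contains only countably many $\Gamma_\alpha$.

$(iv)$ Take $K^\times=\Q_+^\times\times\Z$, with addition $(a,i)+(b,j)=(a+b,\max(i,j))$. One has $1\preceq(a,i)$ if and only if $a=1$ and $i\geq0$, so $u=(1,1)$ is an atom. An endomorphism fixes $\Q_+$ and preserves $\preceq$. The injective ones are thus the maps $(a,i)\mapsto(a,ki)$, $k\in\N^\times$, and Theorem~\ref{verbatim} applies.
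\end{proof}

\subsection{Uniqueness in finite rank}

\begin{thm}\label{unique}
Let $\Phi$ be a realization of $\Lambda$ or of $\lt$ over $\F=\zmax$ such that the semimodule $\Phi(\hat1)$ is finitely generated. Then $\Phi$ or $\Phi\circ\rev$ is isomorphic to the functor $\Phi_{\F,u}$ of Connes and Consani.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, $\Phi$ comes from a cyclic pair $(E,u)$, and it suffices to show that $E\simeq\F$. The quotients of $\F$ are $\F$ and $\B$, so $K_1=\F$ and $u$ is the generator of $\F$. No element $z\neq0$ of $E$ is fixed by $u$. Otherwise the map sending every non-zero element to $z$ would be linear and admissible, hence a scalar, and $u$ would act trivially. Since $z\preceq uz$, it follows that $\F^\times$ acts freely on $E\setminus\{0\}$.

Let $y$ be the sum of a finite set of generators. As in \cite{CC1}, \S4.2, the formula
\[
\ell(x)=\inf\{v\in\F\mid x\preceq vy\}
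\]
defines a linear form on $E$, and $\ell(y)=1$. The linear map $x\mapsto x+u\,\ell(x)y$ is admissible, hence a scalar. It sends $y$ to $uy$, so
\[
x+u\,\ell(x)\,y=ux\qquad\forall x\in E .
\]
If $\ell(x)=0$, this gives $x=ux$ and so $x=0$. If $\ell(x)\neq0$, then $x\preceq\ell(x)y$, and it gives $x=\ell(x)y$. Thus $E=\F y\simeq\F$.
\end{proof}

\section{Existence of realizations of $\lt$}\label{sexist}

A semifield with an atom may have too many endomorphisms for $(K,u)$ to be an epicyclic pair. In this section we show that the superfluous ones can be eliminated by taking $E$ large, and we obtain the exact condition for $\lt$ to have a realization over $K$.

\subsection{Frobenius systems}

\begin{defn}
A \emph{Frobenius system} on a semifield $K$ consists of an element $u\in K^\times$ and, for each $k\in\N^\times$, an injective endomorphism $\sigma_k$ and a quotient $q_k:K\to K_k$, such that for all $k,l$:

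(F1) $\sigma_1=\id$, $\sigma_k\sigma_l=\sigma_{kl}$, and both $q_{kl}$ and $q_{kl}\sigma_l$ factor through $q_k$;

(F2) $q_k(u)$ is an atom and $q_k\sigma_k(u)=q_k(u)^k$;

(F3) if $\sigma$ is an injective endomorphism of $K$, then $q_k\sigma$ is not constant on $K^\times$, and $q_k\sigma=q_k\sigma_k$ only if $\sigma=\sigma_k$.
\end{defn}

When all the $q_k$ are the identity, this is just an atom $u$ together with an action of $\N^\times$ by injective endomorphisms such that $\sigma_k(u)=u^k$. In any Frobenius system the $\sigma_k$ are pairwise distinct, since $q_{kl}\sigma_k(u)=q_{kl}(u)^k$ and $q_{kl}\sigma_l(u)=q_{kl}(u)^l$.

\begin{lem}\label{necessary}
The data $u$, $\sigma_k$, $K_k$ of an epicyclic pair $(E,u)$ form a Frobenius system.
\end{lem}

\begin{proof}
If $a\phi_k=b\phi_k$, then $a\phi_k\phi_l=b\phi_k\phi_l$ and $\sigma_l(a)\phi_l\phi_k=\sigma_l(b)\phi_l\phi_k$. With \eqref{mult} this gives (F1), and (F2) follows from \eqref{frob}. If $q_k\sigma=q_k\sigma_k$, then $(\sigma,[\phi_k])$ is an endomorphism of $(K,E)$. It equals some $(\sigma_l,[\phi_l])$, and \eqref{frob} forces $l=k$.

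Suppose that $q_k\sigma(K^\times)=\{1\}$. Then $2=1$ in $K_k$, so every element of $\phi_k(E)$ is additively idempotent. A non-zero idempotent has no additive inverse and $\phi_k$ is admissible, so a sum of non-zero elements of $E$ is non-zero. Choose $z\neq0$ in $\phi_k(E)$. The map $h$ sending every non-zero element to $z$ is then admissible and $\sigma$-semilinear, so it is a multiple of some $\phi_l$. But $hu=h$, while $\phi_lu=u^l\phi_l\neq\phi_l$. This proves (F3).
\end{proof}

\subsection{Rigid chains}

The next lemma is the argument of \cite{DM}, carried out in large cardinality. Intervals are non-empty and open, and ``monotone'' means increasing or decreasing.

\begin{lem}\label{chain}
There are arbitrarily large cardinals $\kappa$ for which there exist a densely ordered chain $L$ without endpoints and disjoint dense subsets $A,B\subset L$ with the following properties. For $C\in\{A,B\}$ and every interval $J\subset L$:

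$(i)$ $C\cap J$ contains a strictly increasing and a strictly decreasing sequence of length $\kappa$;

$(ii)$ the only strictly monotone map $C\cap J\to A\cup B$ is the inclusion.
\end{lem}

\begin{proof}
Let $\kappa=\sup\kappa_n$, where $\kappa_0$ is any infinite cardinal and $\kappa_{n+1}=2^{\kappa_n}$. Then $2^\kappa=\prod2^{\kappa_n}=\kappa^{\aleph_0}$. Let $Y$ be the chain formed by a reversed copy of $\kappa$ followed by a copy of $\kappa$, and order $L=Y^\N$ lexicographically. Fix two elements of $Y$. Let $A_0$ and $B_0$ be the sets of sequences which are eventually equal to the first and to the second respectively. Every interval contains all the sequences with some given finite initial segment. So every interval has $2^\kappa$ elements, and $A_0,B_0$ are dense subsets of cardinality $\kappa$ which satisfy $(i)$.

Consider the triples $(C_0,J,g)$, where $C_0\in\{A_0,B_0\}$, $J$ is an interval with endpoints in $A_0$, and $g:C_0\cap J\to L$ is strictly monotone and is not the inclusion. There are at most $2^\kappa$ of them. We list them, with repetitions if necessary, by the ordinals $\xi<2^\kappa$. Given such a triple and $x\in J\setminus C_0$, let $V(x)$ be the set of $v\in L$ such that the extension of $g$ by $x\mapsto v$ is strictly monotone. The sets $V(x)$ are convex, and they are pairwise disjoint because $C_0$ is dense. Moreover $x\notin V(x)$ for $2^\kappa$ values of $x$. Indeed, if $g$ is decreasing there is at most one exception. If $g$ is increasing and $g(c)\neq c$, any $x\in J\setminus C_0$ strictly between $c$ and $g(c)$ will do.

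By induction on $\xi$ we choose a point $x_\xi$ and a set $V_\xi$ with at most one element. Let $W_\xi$ be the union of $A_0\cup B_0$ and of the sets $\{x_\eta\}\cup V_\eta$, $\eta<\xi$. It has fewer than $2^\kappa$ elements. For the triple of index $\xi$ we can therefore choose $x_\xi\in J\setminus W_\xi$ such that $V_\xi:=V(x_\xi)$ does not meet $W_\xi\cup\{x_\xi\}$. Being convex and disjoint from $A_0$, the set $V_\xi$ has at most one element. Let $A$ and $B$ be obtained from $A_0$ and $B_0$ by adjoining each $x_\xi$ to the set $C_0$ of its triple. By construction, $A\cup B$ meets no $V_\xi$.

Suppose that a strictly monotone map $g:C\cap J\to A\cup B$ moves a point. Shrinking $J$ around that point, we may assume that its endpoints are in $A_0$. By density, the restriction of $g$ to $C_0\cap J$ is not the inclusion, so it defines a triple, of index $\xi$ say. Then $g(x_\xi)\in V_\xi\cap(A\cup B)$, a contradiction.
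\end{proof}

\subsection{The semimodule of rectangles}

Fix a Frobenius system on $K$. Let $R=\bigoplus_kK_ke_k$ be the set of finite formal sums, with the product
\[
\big(q_k(a)e_k\big)\big(q_l(b)e_l\big)=q_{kl}\big(a\,\sigma_k(b)\big)\,e_{kl}.
\]
By (F1) this is a well-defined semiring, not commutative in general. We let $\lambda\in K$ act as $q_1(\lambda)e_1$. Since the $K_k$ are proper, $R^*=R\setminus\{0\}$ is closed under sums and products.

Take $L,A,B$ as in Lemma~\ref{chain}, with $\kappa>|R|$. Fix $a_0\in A$, $b_0\in B$ and a \emph{surjective} function $\omega:A\times B\to R^*$ such that $\omega(a,b)=1$ whenever $a=a_0$ or $b=b_0$. Consider the four chains
\[
I_1=A,\qquad I_2=A^{\rm op},\qquad I_3=B,\qquad I_4=B^{\rm op}.
\]
We make $X_i=I_i\times R^*$ into a commutative semigroup by
\[
(t,r)+(t,r')=(t,r+r'),\qquad (t,r)+(t',r')=(t',r')\quad\text{if }t<t'\text{ in }I_i .
\]
For $x\in X_1\times\cdots\times X_4$ we write $x_i=(t_i(x),r_i(x))$, and we call the $r_i(x)$ the \emph{labels} of $x$. Let $E^*$ be the set of those $x$ which satisfy the two following conditions:

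$a)$ $t_2\leq t_1$ and $t_4\leq t_3$ in $L$, so that $x$ determines a rectangle $[t_2,t_1]\times[t_4,t_3]$;

$b)$ if this rectangle is a single point $(a,b)$, then $r_2=r_1$ and $r_3=r_4=r_1\,\omega(a,b)$.

The rectangle of a sum is the smallest one containing those of its terms. So $E^*$ is closed under addition. It is also closed under the simultaneous left multiplication of the four labels by an element of $R^*$. Thus $E=E^*\cup\{0\}$ is a left semimodule over $R$, and hence a semimodule over $K$.

\begin{prop}\label{rect}
Let $\sigma$ be an injective endomorphism of $K$. Every admissible $\sigma$-semilinear map $h:E\to E$ is the left multiplication by an element of $R^*$.
\end{prop}

\begin{proof}
From now on the values of $t_i$ are compared in $I_i$. Write $x\ll y$ if $t_i(x)<t_i(y)$ for all $i$. In that case $\lambda x+y=y$ for all $\lambda\in K$. Call $x$ \emph{thick} if both inequalities in $a)$ are strict; the labels of a thick element are arbitrary. Fix $j\in\{1,\dots,4\}$. Let $h_j:E^*\to X_j$ be the $j$-th component of $h$, and let $\beta(x)=t_j(h(x))$. One has $\beta(x+y)=\max(\beta(x),\beta(y))$.

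\smallskip
\emph{Step 1: if $x\ll y$, then $\beta(x)<\beta(y)$.} Since $x+y=y$, one has $\beta(x)\leq\beta(y)$. Suppose that equality holds. By Lemma~\ref{chain}~$(i)$ there are thick elements $z_\xi$, $\xi<\kappa$, with $x\ll z_\xi\ll z_\eta\ll y$ for $\xi<\eta$. The function $\beta$ is constant on them and $\kappa>|R|$. So there are $\xi<\eta$ with $h_j(z_\xi)=h_j(z_\eta)=(t,r)$. From $\lambda z_\xi+z_\eta=z_\eta$ we get $\sigma(\lambda)r+r=r$ for all $\lambda\in K^\times$. Choose $k$ such that $e_k$ has a non-zero coefficient in $r$. Then $c+1=1$ for every $c$ in the group $q_k\sigma(K^\times)$. Applied to $c^{-1}$, this also gives $1+c=c$. So the group is trivial, contrary to (F3).

\smallskip
\emph{Step 2: $\beta=t_j$ on thick elements.} Let $y$ be thick, and choose thick elements $x'\ll x\ll y$. Let $y^i$ be obtained from $x'$ by replacing its $i$-th component by $y_i$. Then $y=y^1+\cdots+y^4$, so $\beta(y^i)=\beta(y)$ for some $i$, which we fix. For $t>t_i(y)$ in $I_i$, let $z(t)$ and $z'(t)$ be obtained from $x$ and $x'$ respectively by replacing the $i$-th component by $(t,1)$. All these elements are thick, and
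\[
y^i\ll z(t),\qquad z(t)=z'(t)+x,\qquad z'(t)\ll z(t')\quad\text{for }t<t'.
\]
By Step 1, the first relation gives $\beta(z(t))>\beta(y)>\beta(x)$. The second then gives $\beta(z(t))=\beta(z'(t))$, and the third gives $\beta(z(t))<\beta(z(t'))$. So $t\mapsto\beta(z(t))$ is a strictly increasing map from a final segment of $I_i$ to $I_j$. By Lemma~\ref{chain}~$(ii)$ it is the inclusion. In particular $I_i$ and $I_j$ have the same underlying set and the same order, that is, $i=j$.

It follows that $\beta(y)<t$ for all $t>t_j(y)$, so $\beta(y)\leq t_j(y)$. If $w\gg y$ and $t_j(y)<t<t_j(w)$, then $z(t)\ll w$ and so $t<\beta(w)$. Hence $\beta(w)\geq t_j(w)$. Every thick element can play the role of $y$, and also that of $w$. This completes the step.

\smallskip
\emph{Step 3: for all $x\in E^*$ one has $\beta(x)=t_j(x)$, and $h_j(x)$ depends only on $x_j$.} Let $x,x'\in E^*$ with $x_j=x'_j$. Choose a thick element $w$ such that $t_j(w)<t_j(x)$, and $t_i(w)>t_i(x),t_i(x')$ for $i\neq j$. Then $x+w=x'+w$, and this element is thick. By Step 2, $\beta(x+w)=t_j(x)>\beta(w)$. Therefore $\beta(x)=t_j(x)$ and $h_j(x)=h_j(x+w)=h_j(x')$.

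\smallskip
\emph{Step 4.} Step 3 holds for each $j$. So $h$ preserves rectangles, and it acts on the $j$-th label by a map $c_{j,t}:R^*\to R^*$ which depends only on $j$ and on $t=t_j(x)$. Apply $h$ to the elements whose rectangle is the point $(a,b)$. Condition $b)$ gives
\[
c_{1,a}(r)=c_{2,a}(r),\qquad c_{3,b}\big(r\,\omega(a,b)\big)=c_{4,b}\big(r\,\omega(a,b)\big)=c_{1,a}(r)\,\omega(a,b)\qquad\forall r\in R^*.
\]
Taking $a=a_0$, and then $b=b_0$, we see that all the $c_{j,t}$ are equal to a single map $c$. Taking $r=1$, we get $c(\omega(a,b))=c(1)\,\omega(a,b)$. Since $\omega$ is surjective, $h$ is the left multiplication by $c(1)$.
\end{proof}

\subsection{The semifields over which $\lt$ has a realization}

\begin{thm}\label{exist}
Let $K$ be any semifield.

$(i)$ $\lt$ has a realization over $K$ if and only if $K$ carries a Frobenius system. In that case there are realizations for which $\Phi(\hat1)$ has arbitrarily large cardinality.

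$(ii)$ $\lt$ has a torsion-free realization over $K$ if and only if $K$ has an atom $u$ and an action of $\N^\times$ by injective endomorphisms $\sigma_k$ such that $\sigma_k(u)=u^k$.

$(iii)$ If $K$ has characteristic one, $\lt$ has a torsion-free realization over $K$ if and only if $K$ has an atom.
\end{thm}

\begin{proof}
$(i)$ The condition is necessary by Theorem~\ref{main} and Lemma~\ref{necessary}. Conversely, let $E$ be the semimodule of rectangles of a Frobenius system. By Proposition~\ref{rect}, an admissible $\sigma$-semilinear map $E\to E$ is the left multiplication by some $s=\sum s_ke_k\neq0$. Semilinearity means that $s\lambda=\sigma(\lambda)s$ for all $\lambda\in K$, that is, $q_k\sigma_k=q_k\sigma$ whenever $s_k\neq0$. By (F3), $\sigma=\sigma_k$ for each such $k$. Since the $\sigma_k$ are distinct, $s$ has a single term.

The endomorphisms of $(K,E)$ are therefore the $(\sigma_k,[\phi_k])$, where $\phi_k$ is the left multiplication by $e_k$. One has $K_{\phi_k}=K_k$, so by (F2) the pair $(E,u)$ is epicyclic. Proposition~\ref{construct} gives a realization, and $|E|\geq\kappa$ can be made as large as one wishes.

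$(ii)$ For a torsion-free realization, $K_k=K$ for all $k$. Conversely, if all the $q_k$ are the identity, then $K^\times$ acts freely on $R^*$, hence on the non-zero elements of $E$ and of the $E^{(n)}$.

$(iii)$ Apply $(ii)$ with $\sigma_k=\ff_k$.
\end{proof}

\begin{rem}
$a)$ By Theorem~\ref{exist}~$(i)$, both $\lt$ and $\Lambda$ have a proper class of pairwise non-isomorphic realizations over $\zmax$. Thus Theorem~\ref{unique} is false without its finiteness hypothesis.

$b)$ Theorem~\ref{exist}~$(iii)$ applies to the semifield of the group $\Z^d$, with the product order or the lexicographic order. For $d\geq2$ these semifields do not satisfy the conditions of Theorem~\ref{verbatim}.

$c)$ Without torsion-freeness, the criteria for $\Lambda$ and $\lt$ differ even in characteristic one. Let $K=\Gamma_{\rm max}$, where $\Gamma=\Z\times\Q$ is ordered lexicographically. The only quotient of $K$ with an atom is $\zmax$. So $\Lambda$ has a realization over $K$. But $\lt$ has none, because the endomorphism $(n,r)\mapsto(n,2r)$ violates (F3) for $k=1$.
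\end{rem}

The criteria obtained in this paper are collected in the table below.

\bigskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Property of the semifield $K$ & Necessary and sufficient condition\\
\hline\hline
$\Lambda$ has a realization over $K$ & $K$ has a discrete valuation\\
\hline
$\Lambda$ has a torsion-free realization & $K$ has an atom\\
\hline
$\lt$ has a realization over $K$ & $K$ has a Frobenius system\\
\hline
$\lt$ has a torsion-free realization & $K$ has a Frobenius system with all $q_k=\id$\\
\hline
$\cP_K$ is equivalent to $\lt$ & $K$ has an atom as in Theorem~\ref{verbatim}\\
\hline
\end{tabular}
\end{center}

\end{document}
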